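\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\<{\langle}
\def\>{\rangle}
\def\dtv{d_{\mathrm{TV}}}
\def\dkol{d_{\mathrm{Kol}}}
\def\eps{\varepsilon}
\def\HH{{\mathcal H}}
\def\EE{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal exponents for the total variation distance\\
between stochastic polynomials\\
and for the invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic polynomials of order $N$ in independent random vectors, each variable appearing with a power at most $k_*$. Under Doeblin's condition we bound the total variation distance between two such polynomials by the power $1/(1+kN)$ of their smooth distance $d_k$, up to an exponentially small term. This exponent does not depend on $k_*$ and is optimal for all $k\geq1$ and $N\geq2$. We also prove the invariance principle with the rate $\delta^{1/N-\eps}$ for every $\eps>0$, where $\delta^2$ is the maximal influence. The rate holds in total variation under Doeblin's condition, and in Kolmogorov distance without it. The exponent $1/N$ cannot be increased. The previous exponents were $1/(1+3k_*N)$ and $1/(1+3N)$ respectively.
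\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(X_n)_{n\in\N}$ be independent random variables whose moments of every order are bounded uniformly in $n$. Following Bally and Caramellino \cite{BC}, we call stochastic polynomial of order $N$ a finite sum
\begin{equation}\label{I1}
Q_{N,k_*}(c,X)=\sum_{m=0}^N\ \sum_{n_1<\cdots<n_m}\ \sum_{k_1,\ldots,k_m=1}^{k_*}
c((n_1,k_1),\ldots,(n_m,k_m))\prod_{j=1}^m\big(X_{n_j}^{k_j}-\E X_{n_j}^{k_j}\big).
\end{equation}
In the body of the paper the $X_n$ are vectors. We study two questions. The first is how large the total variation distance between two such polynomials can be when they are close in a weak distance. The second is how much the law of (\ref{I1}) changes when the vectors $Z_n=(X_n^k-\E X_n^k)_{k\leq k_*}$ are replaced by centred Gaussian vectors $G_n$ with the same covariances. The resulting multi-linear Gaussian polynomial is denoted by $S_N(c,G)$. We determine the best exponent in both problems.

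An estimate in total variation requires some regularity of the noise. We assume Doeblin's condition: the law of each $X_n$ dominates a multiple of the Lebesgue measure on some ball, uniformly in $n$. Nummelin's splitting \cite{Nu} then extracts from $X_n$ a component with a density of our choice. This device was applied to polynomials by Nourdin and Poly \cite{NP} and in \cite{BC}.

To state the results, let $|c|_m$ be the Euclidean norm of the coefficients of order $m$, and let $|c|_{m,N}$ be that of the coefficients of orders $m,\ldots,N$. The maximal influence $\delta_*^2(c)$ is the maximum over $n$ of the sum of the squares of the coefficients involving $X_n$. The distance $d_k$ is defined by test functions whose derivatives of orders $0,\ldots,k$ are bounded by one.

Our first result is Theorem \ref{D}. Let $F=Q_{N,k_*}(c,X)$ and $F'=Q_{N,k_*}(c',Y)$, and suppose that $|c|_m$ and $|c'|_m$ are bounded from below for some $1\le m\leq N$. Then, for every $h\geq1$,
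\begin{equation}\label{I2}
\dtv(F,F')\leq C\Big(d_k^{\frac1{1+km}}(F,F')+e^{-1/C\delta_*^2(c)}+e^{-1/C\delta_*^2(c')}
+|c|_{m+1,N}^h+|c'|_{m+1,N}^h\Big).
\end{equation}
The main theorem of \cite{BC} has this form, with the exponent $\theta/(1+2kk_*m)$ on $d_k$ and the exponent $2\theta/(k_*m)$ in place of $h$, for $\theta<1$. The best estimate known to us is due to Kosov and Zhukova \cite{KZ}, who obtain $1/(1+kk_*m)$ and $1/(k_*m)$ respectively. They use Kosov's theorem \cite{Ko18} on the fractional smoothness of polynomial images of log-concave measures; see \cite{Ko25,KZ26b} for its later developments. In both works the exponent is governed by the algebraic degree $k_*m$. Estimate (\ref{I2}) shows that only the order $m$ matters, and that the terms of higher order enter with an arbitrarily large power. For $k_*=1$ and $m=N$ it reduces to the bound of \cite{KZ}.

We show in Proposition \ref{Opt} that the exponent $1/(1+kN)$ is optimal for all $k\geq 1$ and $N\geq2$, already for Gaussian polynomials. For $k=1$ it is noted in \cite{KZ26a} that the best exponent lies between $1/(N+1)$ and $1/N$. The first value is therefore the right one.

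Our second result, Theorem \ref{Main}, is the invariance principle. If $|c|_{1,N}=1$ then, for every $\eps>0$,
\begin{equation}\label{I3}
\dtv(Q_{N,k_*}(c,X),S_N(c,G))\leq C\,\delta_*^{\frac1N-\eps}(c).
\end{equation}
Convergence without a rate was proved in \cite{NP} for $k_*=1$. When $|c|_N$ is bounded from below, \cite{BC} gives the exponent $\theta/(1+6k_*N)$ and \cite{KZ} gives $1/(1+3k_*N)$. Without Doeblin's condition, for any non degenerate noise with bounded moments, we prove
\begin{equation}\label{I4}
\dkol(S_N(c,Z),S_N(c,G))\leq C\,\delta_*^{\frac1N-\eps}(c),\qquad
d_1(S_N(c,Z),S_N(c,G))\leq C\,\delta_*^{1-\eps}(c).
\end{equation}
The theorem of Mossel, O'Donnell and Oleszkiewicz \cite{MOO} gives the exponent $1/(1+3N)$ in Kolmogorov distance, and their method gives $2/(1+4N)$ for random signs. Kane \cite{Ka} observed that the exponent has to decay like $1/N$, and proved a different invariance principle under a different notion of regularity. Proposition \ref{Opt} confirms that $1/N$ cannot be exceeded in (\ref{I3}) or in the first bound of (\ref{I4}). We do not know whether $\eps$ can be removed, and our constants grow very fast as $\eps\to0$. For $N=1$ the Berry--Esseen theorem has no such loss; for precise results on quadratic forms see \cite{GT}.

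Inserting Lindeberg's bound $d_3\leq C\delta_*$ in (\ref{I2}) only gives the exponent $1/(1+3N)$, so (\ref{I3}) needs another argument. For a test function oscillating at frequency $t$, Lindeberg's method gives an error $\delta_*t^3$. We reduce it to $\delta_*^{1-\eps}t^{1-1/N}$. To this end we write the polynomial as a function of boundedly many other polynomials, in terms of which the test function can be smoothed at a negligible cost.

The principle behind this is that a polynomial either oscillates or is close to a short sum of products. It goes back to Green and Tao \cite{GrT} over finite fields and to Kane \cite{Ka} in Gaussian space, and one proposition of \cite{Ka} is an essential input of our proof. Related decompositions appear in \cite{DS,HMP,Jo}. What we add is a version of this principle for general noise which keeps control of the influences, and a smoothing procedure whose total loss is $\delta_*^{-\eps}$.

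\medskip
Section \ref{sect:not} contains the notation. Section \ref{sect:main} states the main results and derives them from two estimates, Propositions \ref{Reg} and \ref{Freq}. The examples which prove optimality are in Section \ref{sect:ex}. Proposition \ref{Reg} is proved in Section \ref{sect:reg} and Proposition \ref{Freq} in Section \ref{sect:freq}. Appendix \ref{app:vdc} contains a van der Corput lemma and Appendix \ref{app:prod} a product formula.

\section{Notation, basic objects and preliminary results}\label{sect:not}

$\square$ \textbf{The basic noise.} $Z=(Z_n)_{n\in\N}$ is a sequence of independent centred random vectors in $\R^{m_*}$ such that
\begin{equation}\label{H1}
\sup_n\|Z_n\|_\nu<\infty\quad\mbox{for every }\nu\geq1.
\end{equation}
When stated, we also assume that
\begin{equation}\label{H2}
\mathrm{Cov}(Z_n)\geq\underline\lambda>0\quad\mbox{for every }n.
\end{equation}
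$G=(G_n)_{n\in\N}$ denotes independent centred Gaussian vectors with $\mathrm{Cov}(G_n)=\mathrm{Cov}(Z_n)$.

\medskip
$\square$ \textbf{Multi-linear polynomials.} For $S=\{n_1<\cdots<n_m\}$ put $z_S=z_{n_1}\otimes\cdots\otimes z_{n_m}$. A multi-linear polynomial is a finite sum $p(z)=\sum_S\<p_S,z_S\>$ with $p_S\in(\R^{m_*})^{\otimes|S|}$. We denote by $\Pi_np$ the sum of the terms with $n\in S$, and we put
\[
|p|^2=\sum_S|p_S|^2,\qquad \delta_*(p)=\max_n|\Pi_np|.
\]
The space of homogeneous multi-linear polynomials of degree $d$ is $\HH_d$. Given coefficients $c=(c_S)_{|S|\leq N}$, we write $S_N(c,z)=\sum_S\<c_S,z_S\>$ and
\[
|c|_m^2=\sum_{|S|=m}|c_S|^2,\qquad |c|_{m,N}^2=\sum_{j=m}^N|c|_j^2,\qquad
\delta_m^2(c)=\max_n\sum_{|S|=m,\ S\ni n}|c_S|^2,
\]
with $|c|_{N+1,N}=0$. Finally $\delta_*(c)=\delta_*(S_N(c,\cdot))$, so that $\delta_m(c)\leq\delta_*(c)$.

\medskip
$\square$ \textbf{Distances and constants.} $\|f\|_{k,\infty}$ is the largest supremum norm of the derivatives of $f$ of orders $0,\ldots,k$, and
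\[
d_k(F,F')=\sup\{|\E f(F)-\E f(F')|:\|f\|_{k,\infty}\leq1\},\qquad \dtv=d_0.
\]
$\dkol$ is the uniform distance between distribution functions. A constant $C$ may depend on $N$, $m_*$, the bounds in the hypotheses and the exponents fixed in the statement. It never depends on the coefficients or on the number of variables.

\begin{lemma}\label{Basic}
Assume (\ref{H1}) and let $p,p_1,\ldots,p_l$ be multi-linear of degree at most $N$.

\textbf{A.} $\|p(Z)\|_\nu\leq C_\nu|p|$ for every $\nu\geq1$. This also holds for coefficients in a Hilbert space.

\textbf{B.} For $\Psi\in C_b^3(\R^l)$,
\[
|\E\Psi(p_1(Z),\ldots,p_l(Z))-\E\Psi(p_1(G),\ldots,p_l(G))|
\leq C_l\|\Psi\|_{3,\infty}\max_i\delta_*(p_i)\max_i|p_i|^2.
\]
\end{lemma}

\textbf{Proof.} Part A is \cite[Lemma 2.1]{BC}. Part B is Lindeberg's argument, as in \cite{MOO} and \cite[Theorem 2.2]{BC}. By Taylor's formula and part A, replacing $Z_n$ by $G_n$ costs at most $C_l\|\Psi\|_{3,\infty}\max_i|\Pi_np_i|^3$. One then uses $\sum_n|\Pi_np_i|^2\leq N|p_i|^2$. $\square$

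\medskip
Under (\ref{H1}) and (\ref{H2}) we may rewrite $S_N(c,Z)$ in terms of the vectors $\mathrm{Cov}(Z_n)^{-1/2}Z_n$, which have identity covariance. This changes $|c|_{1,N}$ and $\delta_*(c)$ by factors bounded from above and from below.

\section{Main results}\label{sect:main}

\subsection{Doeblin's condition and splitting}

Let $X_n\in\R^{d_*}$, $n\in\N$, be independent. Put $m_*=d_*k_*$ and
\[
Z_n(X)=(X_{n,j}^k-\E X_{n,j}^k)_{j\leq d_*,\,k\leq k_*},\qquad Q_{N,k_*}(c,X)=S_N(c,Z(X)).
\]

\textbf{Hypothesis $\mathfrak M$.} \textit{We have $\sup_n\|X_n\|_\nu<\infty$ for every $\nu$. There are $\eps_0,r_0,R_0>0$ and points $x_n$ with $|x_n|\leq R_0$ such that $\P(X_n\in dx)\geq\eps_0\,dx$ on the ball $B_{r_0}(x_n)$.}

\medskip
We choose a splitting whose regular part comes from a rotation invariant law. Let $\omega_{n,j}$ be independent and uniform on the unit disc of $\mathbb C$, and put
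\[
V_{n,j}=x_{n,j}+r_1\,\mathrm{Re}\,\omega_{n,j},\qquad r_1=r_0/(2\sqrt{d_*}).
\]
The density of $V_n$ is bounded by $r_1^{-d_*}$ and supported in $B_{r_0}(x_n)$. We may therefore assume that
\begin{equation}\label{split}
X_n=\chi_nV_n+(1-\chi_n)U_n,
\end{equation}
where the $\chi_n,\omega_n,U_n$ are all independent and $\chi_n$ is Bernoulli with parameter $\min(\eps_0r_1^{d_*},\frac12)$.

For $v\in\R^{m_*}$ let $\pi_v(x)=\sum_{j,k}v_{j,k}x_j^k$. There is $\lambda_0>0$ such that, for all $n$ and $v$,
\begin{equation}\label{nd}
\mathrm{Var}(\pi_v(V_n))\geq\lambda_0|v|^2,\qquad
\E\sum_j\big(\partial_j\pi_v(V_n)\,\mathrm{Im}\,\omega_{n,j}\big)^2\geq\lambda_0|v|^2.
\end{equation}
Indeed, both left hand sides are continuous and positive functions of $(v,x_n)$ on the compact set $\{|v|=1,\ |x_n|\leq R_0\}$. The first inequality shows that $Z(X)$ satisfies (\ref{H2}). Consequently the associated Gaussian sequence $G$ satisfies $\mathfrak M$ in dimension $m_*$. Moreover $S_N(c,G)=Q_{N,1}(c,G)$.

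\subsection{Main results}

For $h\geq1$ and $|c|_m>0$ we put
\begin{equation}\label{E}
\EE_m(c)=\exp\Big(-b\,\frac{|c|_m^2}{\delta_m^2(c)}\Big)+\Big(\frac{|c|_{m+1,N}}{|c|_m}\Big)^h,
\end{equation}
where $b>0$ depends only on $N,d_*,k_*,\eps_0,r_0,R_0$ and is fixed in Lemma \ref{Sigma}.

\begin{theorem}\label{D}
Let $X$ and $Y$ satisfy $\mathfrak M$, and put $F=Q_{N,k_*}(c,X)$, $F'=Q_{N,k_*}(c',Y)$. Let $1\leq m,m'\leq N$ be such that $\sigma:=\min(1,|c|_m,|c'|_{m'})>0$, and let $\overline m=m\vee m'$. Then for all $k\geq1$ and $h\geq1$,
\begin{equation}\label{D1}
\dtv(F,F')\leq C\Big(\big(\sigma^{-k}d_k(F,F')\big)^{\frac1{1+k\overline m}}+\EE_m(c)+\EE_{m'}(c')\Big).
\end{equation}
If $m=m'=N$, the constant does not depend on the moments of $X$ and $Y$.
\end{theorem}

The theorem follows from the next estimate, whose proof is postponed to Section \ref{sect:reg}.

\begin{proposition}\label{Reg}
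Let $X$ satisfy $\mathfrak M$, let $F=Q_{N,k_*}(c,X)$, and suppose that $|c|_m>0$ for some $1\le m\le N$. Then for every $s\in\R$,
\[
\dtv(F+s,F)\leq C\big((|s|/|c|_m)^{1/m}+\EE_m(c)\big).
\]
If $m=N$, the constant does not depend on the moments of $X$.
\end{proposition}

We fix a real Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and we put $\varphi_t(x)=t\varphi(tx)$. Integrating the above estimate against $|\varphi_t|$ gives, for $\|f\|_\infty\leq1$,
\begin{equation}\label{moll}
|\E f(F)-\E(f*\varphi_t)(F)|\leq C\big((t|c|_m)^{-1/m}+\EE_m(c)\big).
\end{equation}

\textbf{Proof of Theorem \ref{D}.} Put $D=\sigma^{-k}d_k(F,F')$. We may assume that $0<D<1$. Take $t=\sigma^{-1}D^{-\overline m/(1+k\overline m)}$, so that $t\geq t\sigma\geq1$. If $\|f\|_\infty\leq1$ then $\|f*\varphi_t\|_{k,\infty}\leq Ct^k$. Applying (\ref{moll}) to $F$ and to $F'$ we get
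\[
|\E f(F)-\E f(F')|\leq C\big((t\sigma)^{-1/\overline m}+t^kd_k(F,F')+\EE_m(c)+\EE_{m'}(c')\big).
\]
Each of the first two terms equals $D^{1/(1+k\overline m)}$. $\square$

\medskip
We turn to the invariance principle. The only non degeneracy it requires is that the polynomial is not constant.

\begin{theorem}\label{Main}
Let $|c|_{1,N}>0$, $\delta=\delta_*(c)/|c|_{1,N}$ and $\eps>0$.

\textbf{A.} If $X$ satisfies $\mathfrak M$ and $G$ is associated with $Z(X)$, then
\begin{equation}\label{MA}
\dtv(Q_{N,k_*}(c,X),S_N(c,G))\leq C\delta^{\frac1N-\eps}.
\end{equation}

\textbf{B.} If $Z$ satisfies (\ref{H1}) and (\ref{H2}), then
\begin{equation}\label{MB}
\dkol(S_N(c,Z),S_N(c,G))\leq C\delta^{\frac1N-\eps}.
\end{equation}
If moreover $|c|_{1,N}=1$, then $d_1(S_N(c,Z),S_N(c,G))\leq C\delta^{1-\eps}$.
\end{theorem}

The key estimate concerns a single frequency and does not use Doeblin's condition. It is proved in Section \ref{sect:freq}.

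\begin{proposition}\label{Freq}
Let $Z$ satisfy (\ref{H1}) and have identity covariances. Let $F$ be multi-linear of degree at most $N$, with $F(0)=0$, $|F|=1$ and $\delta=\delta_*(F)$. Let $\eps\in(0,1)$ and $1\leq t\leq\delta^{\eps-1}$. Let $f=g'$, where $\|g^{(l)}\|_\infty\leq K_lt^{l-1}$ for all $l\geq0$. Then
\[
|\E f(F(Z))-\E f(F(G))|\leq C\,\delta^{1-\eps}\,t^{1-1/N},
\]
where $C$ also depends on the sequence $(K_l)$.
\end{proposition}

\textbf{Proof of Theorem \ref{Main}.} Let $\eps<1/4$. We normalize the polynomial to have mean zero and variance one, and denote by $F$ its expression in variables with identity covariance. Then $|c|_{1,N}$ is bounded from above and from below. Up to a bounded factor we may take $\delta=\delta_*(F)$, and we may assume that $\delta$ is small.

Write $\Delta(f)=\E f(F(Z))-\E f(F(G))$ and $f_j=f*\varphi_{2^j}$, where $\|f\|_\infty\leq1$. Lemma \ref{Basic} gives $|\Delta(f_0)|\leq C\delta$. The Fourier transform of $\varphi-\varphi_{1/2}$ vanishes near zero. Hence $f_j-f_{j-1}$ satisfies the hypothesis of Proposition \ref{Freq} with $t=2^j$ and universal $K_l$. Summing over $j$, we get for $1\le 2^J\leq\delta^{\eps-1}$
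\begin{equation}\label{LP}
|\Delta(f_J)|\leq C\delta^{1-2\eps}2^{J(1-1/N)}\leq C\delta^{\frac1N-2\eps}.
\end{equation}
Let $J$ be the largest such integer.

\textbf{A.} Choose $m\in\{1,\ldots,N\}$ which maximizes $|c|_m\delta^{-\eps m/N}$. Then
\[
|c|_m\geq\delta^\eps/C,\qquad |c|_{m+1,N}\leq C\delta^{\eps/N}|c|_m.
\]
Taking $h=N/\eps$ gives $\EE_m(c)\leq C\delta$. By (\ref{moll}), applied to $X$ and to $G$, we have $|\Delta(f-f_J)|\leq C\delta^{(1-2\eps)/N}$. Together with (\ref{LP}) this proves (\ref{MA}), with $2\eps$ in place of $\eps$.

\textbf{B.} Put $\rho=\delta^{1-2\eps}$. Take $f$ with $1_{(-\infty,x]}\leq f\leq1_{(-\infty,x+\rho]}$ and $\|f^{(l)}\|_\infty\leq C_l\rho^{-l}$. The moments of $\varphi$ of positive order vanish, so $\|f-f_J\|_\infty\leq C_l(2^J\rho)^{-l}\leq C\delta$ for large $l$. Thus $|\Delta(f)|\leq C\delta^{1/N-2\eps}$. By the Carbery--Wright inequality \cite{CW}, $\sup_x\P(|F(G)-x|\leq\rho)\leq C\rho^{1/N}$. This proves (\ref{MB}).

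Finally let $\|f\|_{1,\infty}\leq1$. Then $2^j(f_j-f_{j-1})$ satisfies the hypothesis of Proposition \ref{Freq}, and $\|f-f_J\|_\infty\leq C2^{-J}$. Therefore $|\Delta(f)|\leq C\delta^{1-\eps}(1+\sum_j2^{-j/N})$. $\square$

\begin{remark}
Suppose that $|c|_{1,N}=1$ and that the principal term has order $m<N$. Put $\beta=1/(m+1-m/N)$. Using (\ref{moll}) and the first inequality in (\ref{LP}) with $2^J$ of order $\delta^{-m\beta}$, we obtain
\[
\dtv(Q_{N,k_*}(c,X),S_N(c,G))\leq C\big(|c|_m^{-1/m}\delta^{\beta-\eps}+\EE_m(c)\big).
\]
Here $\beta>1/(m+1)$, whereas the corresponding exponent in \cite{BC} is $\theta/(1+6k_*m)$.
\end{remark}

\section{Examples: optimality of the exponents}\label{sect:ex}

Let $\Gamma,\Gamma_0,\Gamma_1,\ldots$ be independent standard normal variables. Our examples are small independent perturbations of $\Gamma^N$. The one used for the invariance principle is of the kind considered in \cite{Ka}.

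\begin{lemma}\label{Low}
Let $N\geq2$ and let $\xi,\xi'$ be independent of $\Gamma$, with different laws. Then there is $a>0$ such that $\dkol(\Gamma^N+s\xi,\Gamma^N+s\xi')\geq as^{1/N}$ for all small $s>0$.
\end{lemma}

\textbf{Proof.} By stationary phase, $u^{1/N}\E e^{iu\Gamma^N}\to\kappa_N:=(2\pi)^{-1/2}\int e^{ix^N}dx\neq0$ as $u\to+\infty$. Choose $\psi\in C_c^\infty(0,\infty)$ such that
\[
I:=\int\psi(u)u^{-1/N}(\E e^{iu\xi}-\E e^{iu\xi'})\,du\neq0.
\]
For $f_s(x)=\int\psi(u)e^{iux/s}du$ we have $\E f_s(\Gamma^N+s\xi)-\E f_s(\Gamma^N+s\xi')\sim\kappa_NIs^{1/N}$ as $s\to0$. The left hand side is bounded in modulus by $\|f_s'\|_{L^1}$ times the Kolmogorov distance, and $\|f_s'\|_{L^1}$ does not depend on $s$. $\square$

\begin{proposition}\label{Opt}
Let $N\geq2$ and $k,k_*\geq1$.

\textbf{A.} For $m=m'=N$, the exponent $1/(1+kN)$ in (\ref{D1}) cannot be increased, even for Gaussian $X$ and $Y$.

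\textbf{B.} Neither (\ref{MA}) nor (\ref{MB}) holds with an exponent larger than $1/N$.
\end{proposition}

\textbf{Proof.} Let the $X_n$ be real and i.i.d., with mean zero, variance one and all moments finite. By Newton's identities, the law of large numbers and the central limit theorem, the polynomials
\[
l!\,L^{-l/2}\sum_{n_1<\cdots<n_l\leq L}X_{n_1}\cdots X_{n_l},\qquad l\leq N,
\]
converge jointly in law, as $L\to\infty$, to the monic Hermite polynomials of $\Gamma$. Their influences tend to zero. Using disjoint blocks of variables, we see that $\Gamma^N+s\sum_{i=0}^k\lambda_i\Gamma_i^2$ is a limit in law of multi-linear polynomials of order $N$ in $X$, with $\delta_*(c)\to0$ and $|c|_N\geq1$. These polynomials are of the form (\ref{I1}) for every $k_*$.

\textbf{A.} Take distinct real numbers $\lambda_0,\ldots,\lambda_k$. Let $\lambda_0',\ldots,\lambda_k'$ be the roots of $\prod_i(x-\lambda_i)+\epsilon$, which are real for small $\epsilon\neq0$. The power sums of the two families agree up to order $k$ and differ at order $k+1$. The $j$-th cumulant of $\xi=\sum_i\lambda_i\Gamma_i^2$ is $2^{j-1}(j-1)!\sum_i\lambda_i^j$. Hence $\xi$ and $\xi'=\sum_i\lambda_i'\Gamma_i^2$ have different laws and the same moments up to order $k$.

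The explicit density of $\Gamma^N$ gives $\dtv(\Gamma^N+x,\Gamma^N)\leq C|x|^{1/N}$. So, if $\|f\|_{k,\infty}\leq1$, the function $u(x)=\E f(\Gamma^N+x)$ satisfies $|u^{(k)}(x)-u^{(k)}(0)|\leq C|x|^{1/N}$. Taylor's formula then gives
\[
d_k(\Gamma^N+s\xi,\Gamma^N+s\xi')\leq Cs^{k+1/N}.
\]
Suppose that (\ref{D1}) holds with an exponent $\theta$. Apply it to the approximating polynomials, let $L\to\infty$ and use Lemma \ref{Low}. We obtain $s^{1/N}\leq Cs^{\theta(k+1/N)}$ for small $s$, and so $\theta\leq1/(1+kN)$.

\textbf{B.} Let the $X_n$ be uniform on $[-\sqrt3,\sqrt3]$. Add $sX_1$ to a polynomial in $X_2,\ldots,X_{L+1}$ which approximates $\Gamma^N$. For large $L$ we have $\delta\leq s$. As $L\to\infty$, this polynomial and its Gaussian counterpart converge in law to $\Gamma^N+sX_1$ and $\Gamma^N+s\Gamma_0$. Lemma \ref{Low} concludes the proof. $\square$

\section{Regularization under Doeblin's condition}\label{sect:reg}

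We use the representation (\ref{split}), in which only finitely many indexes matter. Let $\partial_{n,j}$ be the derivative at $\theta=0$ along the rotation $\omega_{n,j}\mapsto e^{i\theta}\omega_{n,j}$. These operators commute. For $F=Q_{N,k_*}(c,X)$ we put
\[
\Sigma(F)=\sum_{n_1<\cdots<n_m}\ \sum_{j_1,\ldots,j_m}(\partial_{n_1,j_1}\cdots\partial_{n_m,j_m}F)^2.
\]
We first show that $\Sigma(F)$ is rarely small. Then we show that the law of $F$ has smoothness $1/m$ on the set where $\Sigma(F)$ is not small, whatever the algebraic degree of $F$.

\subsection{Non degeneracy of the derivative of order $m$}

The vector $\zeta_{n,j}=\partial_{n,j}Z_n$ satisfies $\<v,\zeta_{n,j}\>=-\chi_nr_1\partial_j\pi_v(V_n)\,\mathrm{Im}\,\omega_{n,j}$. Hence $|\zeta_{n,j}|\leq C$, and by (\ref{nd}) there is $\lambda_1>0$ such that $\E\sum_j\zeta_{n,j}\otimes\zeta_{n,j}\geq\lambda_1\mathrm{Id}$.

\begin{lemma}\label{Sigma}
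Let $a=\frac14\lambda_1^{m/2}|c|_m$. For a suitable $b>0$ in (\ref{E}), $\P(\Sigma(F)<a^2)\leq C\EE_m(c)$.
\end{lemma}

\textbf{Proof.} Let $F_m$ be the part of $F$ of order $m$, and let $F_{>m}=p(Z)$ be the part of higher order. The terms of lower order do not contribute to $\Sigma$, so
\[
\Sigma(F)^{1/2}\geq\Sigma(F_m)^{1/2}-\Sigma(F_{>m})^{1/2}.
\]
We have $\Sigma(F_m)=\sum_{|S|=m}\Sigma_S$, where for $S=\{n_1<\cdots<n_m\}$
\[
\Sigma_S=\sum_{j_1,\ldots,j_m}\<c_S,\zeta_{n_1,j_1}\otimes\cdots\otimes\zeta_{n_m,j_m}\>^2.
\]
Here $0\leq\Sigma_S\leq C|c_S|^2$ and, by independence, $\E\Sigma_S\geq\lambda_1^m|c_S|^2$. Thus $\E\Sigma(F_m)\geq16a^2$. A change of $(\chi_n,\omega_n)$ modifies $\Sigma(F_m)$ by at most $C\sum_{|S|=m,S\ni n}|c_S|^2$. The squares of these bounds add up to at most $C\delta_m^2(c)|c|_m^2$. The bounded differences inequality \cite{McD} gives
\[
\P(\Sigma(F_m)\leq4a^2)\leq\exp(-b|c|_m^2/\delta_m^2(c)).
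\]
Next, $\Sigma(F_{>m})\leq C\sum_{n_1<\cdots<n_m}|\nabla_{z_{n_1}}\cdots\nabla_{z_{n_m}}p(Z)|^2$. These derivatives form a Hilbert valued multi-linear polynomial of norm at most $C|c|_{m+1,N}$. By Lemma \ref{Basic} and Markov's inequality, $\P(\Sigma(F_{>m})>a^2)\leq C(|c|_{m+1,N}/|c|_m)^h$. This is the only place in the section where moments are used. $\square$

\subsection{Integration along random circles}

Averaging over circles, on which a polynomial has a bounded number of zeros, is a known way to obtain dimension-free estimates; see the proof of strong anticoncentration in \cite{Ka}. A single circle may be degenerate. We therefore draw circles until a good one appears, which costs nothing in the exponent.

\begin{lemma}\label{Circ}
For every $a>0$ and $g\in C_b^1(\R)$,
\[
\big|\E\big(g'(F)1_{\{\Sigma(F)\geq a^2\}}\big)\big|\leq Ca^{-1/m}\|g\|_\infty^{1/m}\|g'\|_\infty^{1-1/m}.
\]
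\end{lemma}

\textbf{Proof.} We condition on $(\chi,U)$, so that $F$ and $\Sigma=\Sigma(F)$ are functions of $\omega$. For a family $\rho=(\rho_{n,j})$ of independent uniform signs put $D_\rho=(\sum\rho_{n,j}\partial_{n,j})^mF$. This is a polynomial of degree at most $m$ in $\rho$. The coefficient of a product of $m$ distinct signs is $m!$ times the corresponding mixed derivative of $F$. Hence $\E_\rho D_\rho^2\geq\Sigma$. Bonami's inequality $\E_\rho D_\rho^4\leq9^m(\E_\rho D_\rho^2)^2$ (see \cite[Chapter 9]{OD}) and the Paley--Zygmund inequality give
\begin{equation}\label{PZ}
\P_\rho(|D_\rho(\omega)|>a/2)\geq\kappa_0:=9^{-m}/2\quad\mbox{whenever }\Sigma(\omega)\geq a^2.
\end{equation}
Let $\rho^1,\rho^2,\ldots$ be independent copies of $\rho$, and let $\tau$ be the first $l$ with $|D_{\rho^l}(\omega)|>a/2$. It is almost surely finite on $\{\Sigma\geq a^2\}$.

Fix $l$ and put $\omega(\theta)=(e^{i\theta\rho^l_{n,j}}\omega_{n,j})_{n,j}$. For each $\theta$, replacing $\omega$ by $\omega(\theta)$ preserves the joint law of $\omega,\rho^1,\rho^2,\ldots$ Therefore
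\[
\E\big(g'(F)1_{\{\Sigma\geq a^2,\,\tau=l\}}\big)=\frac1{2\pi}\E\int_{A_l}g'(F(\omega(\theta)))\,d\theta,
\]
where $A_l$ is the set of $\theta\in[0,2\pi]$ such that $\Sigma\geq a^2$ and $\tau=l$ at $\omega(\theta)$. Along the circle, $F$, $\Sigma$ and all the $D_{\rho^j}$ are trigonometric polynomials of degree at most $2Nk_*$. So $A_l$ is a union of at most $Cl$ intervals. On $A_l$ we have $|\frac{d^m}{d\theta^m}F(\omega(\theta))|=|D_{\rho^l}(\omega(\theta))|>a/2$. Lemma \ref{vdC} gives
\begin{equation}\label{Al}
\big|\E\big(g'(F)1_{\{\Sigma\geq a^2,\,\tau=l\}}\big)\big|
\leq Cl\,\P(A_l\neq\emptyset)\,a^{-1/m}\|g\|_\infty^{1/m}\|g'\|_\infty^{1-1/m}.
\end{equation}

To estimate $\P(A_l\neq\emptyset)$ we condition on $(\omega,\rho^l)$ as well. The set $A_l$ is contained in the intersection of the closed subsets of $[0,2\pi]$
\[
B_0=\{\theta:\Sigma(\omega(\theta))\geq a^2\},\qquad B_j=\{\theta:|D_{\rho^j}(\omega(\theta))|\leq a/2\},\quad1\leq j<l.
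\]
Each of them has at most $C$ components. If the intersection is not empty, its smallest point is the left endpoint of a component of some $B_j$, $0\leq j<l$. Condition on this $B_j$ and fix one of its left endpoints. If this point is in $B_0$ then, by (\ref{PZ}) and independence, it belongs to all the remaining sets with probability at most $(1-\kappa_0)^{l-2}$. Thus $\P(A_l\neq\emptyset)\leq Cl(1-\kappa_0)^{l-2}$. Summing (\ref{Al}) over $l$ completes the proof. $\square$

\subsection{Proof of Proposition \ref{Reg}}

It suffices to consider continuous $f$ with $\|f\|_\infty\leq1$. The function $g(x)=\int_x^{x+s}f(y)dy$ satisfies $\|g\|_\infty\leq|s|$ and $\|g'\|_\infty\leq2$. Moreover $g'(F)=f(F+s)-f(F)$. With $a$ as in Lemma \ref{Sigma}, we apply Lemma \ref{Circ} on $\{\Sigma(F)\geq a^2\}$ and Lemma \ref{Sigma} on the complement. $\square$

\section{The invariance principle at a fixed frequency}\label{sect:freq}

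This section proves Proposition \ref{Freq}. We put $T=1/\delta$. The proposition is trivial for bounded $T$, so $T$ is assumed to be larger than any constant we need. We write $O(T^{-\infty})$ for a quantity bounded by $C_AT^{-A}$ for every $A$. By Lemma \ref{Basic}, for fixed $\gamma>0$, the event $|p(Z)|>T^\gamma|p|$ has probability $O(T^{-\infty})$. We use this without further mention.

The letter $W$ stands for either $Z$ or $G$. We put $\hat z_n=(z_n,z_n\otimes z_n-\mathrm{Id})$. The sequence $\hat W$ is centred and satisfies (\ref{H1}).

For $a\in\HH_i$ and $b\in\HH_{d-i}$, let $a*b\in\HH_d$ be obtained from $ab$ by deleting the terms in which the two factors share an index $n$. Whenever we write $a*b$, both degrees are positive. We put
\[
[a,b]=\delta_*(a)|b|+|a|\delta_*(b),
\]
and we note that
\begin{equation}\label{der}
\Pi_n(a*b)=(\Pi_na)*b+a*(\Pi_nb).
\end{equation}

\subsection{Multi-linear forms in independent sequences}

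Let $B(y^1,\ldots,y^d)$ be linear in each of the sequences $y^j=(y^j_n)_n$, with finitely many non zero coefficients. It is a multi-linear polynomial in the vectors $y^j_n$, so $|B|$ and $\delta_*(B)$ are defined. Let $\nabla_j$ be the gradient in $y^j$, and let $\mathbf G=(G^1,\ldots,G^d)$ consist of independent copies of $G$. We put
\[
\beta(B)=\E e^{iB(\mathbf G)}=\E e^{-|\nabla_jB(\mathbf G)|^2/2},
\]
the second equality being valid for each $j$. In particular $s\mapsto\beta(sB)$ is non increasing on $[0,\infty)$.

For $p\in\HH_d$, let $\tilde p$ be the part of $p(y^1+\cdots+y^d)$ which is linear in each $y^j$. Then $|\tilde p|=\sqrt{d!}\,|p|$, $\delta_*(\tilde p)\leq C\delta_*(p)$ and $\tilde p(z,\ldots,z)=d!\,p(z)$. For sets of indexes $I=(I_1,\ldots,I_d)$ we put $\tilde p_I(y)=\tilde p(1_{I_1}y^1,\ldots,1_{I_d}y^d)$.

The first lemma is a correlation inequality of Ginibre's type \cite{Gi}. An analogue over finite fields is used in \cite{Lo} for a similar purpose.

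\begin{lemma}\label{Cor}
Let $B_1,\ldots,B_l$ be vector valued forms, each of which depends on some of $y^1,\ldots,y^d$ and is linear in each of those. Then $\E\prod_ie^{-|B_i(\mathbf G)|^2}\geq\prod_i\E e^{-|B_i(\mathbf G)|^2}$.
\end{lemma}

\textbf{Proof.} Consider the bounded continuous real functions which are positive definite in each $y^j$ separately. This class contains the $e^{-|B_i|^2}$. It is stable under products and under integration of a variable. We have
\[
\E\cos\<v,G\>\cos\<v',G\>=e^{-(|v|^2+|v'|^2)/2}\cosh\<v,v'\>\geq\E\cos\<v,G\>\,\E\cos\<v',G\>.
\]
By Bochner's theorem, two functions of the class are therefore positively correlated in any one variable. Integrating the variables successively gives the result for two factors. The general case follows by induction. $\square$

\begin{lemma}\label{Comp}
Let $\gamma>0$, $|B|\leq CT^2$ and $\delta_*(B)\leq CT^{-\gamma}$. Let $\xi^j_n$ be independent centred vectors satisfying (\ref{H1}). Suppose that their characteristic functions take values in $[0,1]$ and are bounded by $e^{-\sigma^2|v|^2/2}$ for $|v|\leq v_0$, where $0<\sigma\leq1$ and $v_0>0$. Then, uniformly in $\sigma$,
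\[
\E e^{iB(\xi^1,\ldots,\xi^d)}\leq\beta(\sigma^dB)+O(T^{-\infty}).
\]
\end{lemma}

\textbf{Proof.} We replace $\xi^j$ by $\sigma G^j$ for $j=1,\ldots,d$ in turn. Write $B=\sum_n\<B_n,y^j_n\>$, where $B_n$ does not depend on $y^j$. Integration in $\xi^j$ produces the product of the characteristic functions evaluated at the $B_n$. If $\max_n|B_n|\leq v_0$, this product is at most $\exp(-\sigma^2\sum_n|B_n|^2/2)$, which is the result of integration in $\sigma G^j$. Otherwise it is at most one. By Lemma \ref{Basic}, the latter event has probability at most $C_\nu\delta_*(B)^{\nu-2}|B|^2$ for every $\nu\ge2$. $\square$

\subsection{An inverse theorem with control of the influences}

We use the following result of Kane, which is the proposition opening Section 3.2 of \cite{Ka} in the arXiv version.

\begin{theorem}[Kane]\label{Kane}
For $d\geq2$ and $M,\theta>0$ there is $K=K(d,M,\theta)$ with the following property. Let $P$ be a polynomial of degree $d$ in a standard Gaussian vector of any dimension, with $\|P\|_2\leq1$. Suppose that $\P(|\nabla P|<u)>u^M$ for some $u>0$. Then there are at most $K$ pairs of polynomials $a_i,b_i$ of degrees less than $d$, with
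\[
\deg a_i+\deg b_i=d,\qquad \|a_i\|_2\|b_i\|_2\leq Ku^{-\theta},
\]
such that the projection of $P-\sum_ia_ib_i$ on the $d$-th Wiener chaos has norm at most $Ku^{1-\theta}$.
\end{theorem}

This theorem gives no information on the influences of the factors. We obtain it by a variational argument. It matters that the influence of the remainder does not increase at all, because the next lemma will be iterated.

\begin{lemma}\label{Step}
For $\gamma\in(0,1)$ and $A>0$ there is $r$ such that the following holds for large $T$. Let $1\le d\leq N$ and $0\neq R\in\HH_d$, and suppose that $\beta(T^\gamma\tilde R/|\tilde R|)\geq T^{-A}$. Then $d\geq2$ and $R=\sum_{i\leq r}a_i*b_i+R'$, with
\[
|R'|\leq T^{-\gamma/5}|R|,\quad\delta_*(R')\leq\delta_*(R),\quad
|a_i||b_i|\leq T^\gamma|R|,\quad[a_i,b_i]\leq T^\gamma\delta_*(R).
\]
\end{lemma}

\textbf{Proof.} Assume that $|R|=1$. Put $P=\tilde R/|\tilde R|$ and $u=T^{-\gamma/2}$. Since $|\nabla P|^2=\sum_j|\nabla_jP|^2$, Lemma \ref{Cor} gives $\E\exp(-T^{2\gamma}|\nabla P(\mathbf G)|^2/2)\geq T^{-dA}$. Hence
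\[
\P(|\nabla P(\mathbf G)|<u)\geq T^{-dA}-e^{-T^\gamma/2}>u^M,\qquad M=2(dA+1)/\gamma.
\]
This is impossible for $d=1$, where $|\nabla P|=1$. For $d\geq2$ we apply Theorem \ref{Kane} with $\theta=0.1$.

For a polynomial of degree at most $j$, the Euclidean norm of the coefficients of degree $j$ is at most the norm of its projection on the $j$-th chaos. We keep the leading homogeneous parts of Kane's factors, set $y^1=\cdots=y^d=z$, and delete the monomials in which an index $n$ is repeated. The last two operations turn products into $*$-products and increase coefficient norms by a bounded factor. We obtain a bounded number $r$ of pairs such that
\[
\Big|R-\sum_ia_i*b_i\Big|\leq Cu^{0.9},\qquad|a_i|^2=|b_i|^2\leq Cu^{-0.1}.
\]

Keeping $r$, the degrees and the finite set of indexes fixed, we now replace the $a_i,b_i$ by a minimizer of
\[
\Big|R-\sum_ia_i*b_i\Big|^2+u\sum_i(|a_i|^2+|b_i|^2).
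\]
The minimum is at most $Cu^{0.9}$. So $R'=R-\sum_ia_i*b_i$ satisfies $|R'|\leq Cu^{0.45}$, and $|a_i|,|b_i|\leq Cu^{-0.05}$. The derivative of the functional in the direction $(\Pi_na_i,\Pi_nb_i)_i$ vanishes. By (\ref{der}) this reads
\[
\<R',\Pi_n(R-R')\>=u\sum_i(|\Pi_na_i|^2+|\Pi_nb_i|^2).
\]
Since $\Pi_n$ is an orthogonal projection, we get
\[
|\Pi_nR'|^2+u\sum_i(|\Pi_na_i|^2+|\Pi_nb_i|^2)=\<\Pi_nR',\Pi_nR\>\leq|\Pi_nR'|\,|\Pi_nR|.
\]
Hence $|\Pi_nR'|\leq|\Pi_nR|$, and $|\Pi_na_i|,|\Pi_nb_i|\leq u^{-1/2}\delta_*(R)$. All four bounds follow. $\square$

\medskip
We say that $p\in\HH_d$ is \emph{$(r,\gamma)$-decomposable} if $p=\sum_ia_i*b_i+R$, with at most $r$ products (none if $d=1$) and
\begin{equation}\label{dec}
|R|\leq T^{(2N+2)\gamma},\quad\delta_*(R)\leq\delta_*(p),\quad
|a_i||b_i|\leq T^\gamma|p|,\quad[a_i,b_i]\leq T^\gamma\delta_*(p).
\end{equation}

\begin{proposition}\label{Inv}
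For $\gamma\in(0,1)$ and $A>0$ there is $r$ such that the following holds for large $T$. Let $1\le d\leq N$ and $p\in\HH_d$, with $|p|\leq T^2$ and $\delta_*(p)\leq T^{-\gamma}$. Let $p'$ be any multi-linear polynomial of degree less than $d$. Let $w$ be multi-linear in $\hat z$, of degree at most $N$, with $|w|\leq T^\gamma$. If
\begin{equation}\label{bias}
\big|\E\exp\big(i(p(W)+p'(W)+w(\hat W))\big)\big|\geq T^{-A},
\end{equation}
then $p$ is $(r,\gamma)$-decomposable.
\end{proposition}

\textbf{Proof.} We shall prove the following claim. Suppose that $p=L+R$, where $L=\sum_{i\leq r'}a_i*b_i$ and
\[
|a_i||b_i|\leq T^3,\qquad\delta_*(R)\leq T^{-\gamma},\qquad T^{(2N+2)\gamma}<|R|\leq T^2.
\]
Then, for large $T$ and some $A'$ depending only on $A,r',N$,
\begin{equation}\label{claim}
\beta(T^\gamma\tilde R/|\tilde R|)\geq T^{-A'}.
\end{equation}
The claim implies the proposition. Start from $L=0$ and $R=p$. As long as $|R|>T^{(2N+2)\gamma}$, apply the claim and Lemma \ref{Step} to $R$, and add the new products to $L$. Each round multiplies $|R|$ by at most $T^{-\gamma/5}$, does not increase $\delta_*(R)$, and adds a bounded number of products satisfying (\ref{dec}). The procedure stops after at most $\lceil10/\gamma\rceil$ rounds.

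\medskip
\textbf{Step 1: random sets of indexes.} Put $\kappa=T^{-4\gamma}$. Fix an integer $l\geq(A+1)/\gamma$ and put $D=Nl$. Let $J^\ell_j$, for $0\leq\ell\leq D$ and $1\leq j\leq d$, be independent random sets, each containing every index independently with probability $\kappa$. Let $I^\ell_j$ consist of the elements of $J^\ell_j$ which belong to no other of these sets. The $I^\ell_j$ are pairwise disjoint.

Write $w=w_0+w_1$, where $w_1$ collects the terms involving an index of some $I^\ell_j$. A given term of $w$ goes into $w_1$ with probability at most $C\kappa$. A given term of $\tilde R$ is present in $\tilde R_{J^\ell}$ and absent from $\tilde R_{I^\ell}$ with probability at most $C\kappa^{d+1}$. By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{good}
|w_1|\leq CT^{-\gamma},\qquad\max_\ell|\tilde R_{J^\ell}-\tilde R_{I^\ell}|\leq C\kappa^{(d+1)/2}|\tilde R|.
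\end{equation}
In Steps 2 and 3 we fix a realization of the sets which satisfies (\ref{good}).

\medskip
\textbf{Step 2: removing $w$ and $p'$.} Put $Y=\sum_{j<l}(iw_1(\hat W))^j/j!$. By Lemma \ref{Basic}, $\|Y\|_2\leq C$ and $\|e^{iw_1}-Y\|_1\leq CT^{-A-1}$. Let $\E_\ell$ denote integration in the $W_n$ with $n\in I^\ell_1\cup\cdots\cup I^\ell_d$. Each monomial of $Y$ involves at most $D$ indexes, so it misses one of these $D+1$ groups. Hence $\prod_\ell(1-\E_\ell)Y=0$, that is
\[
Y=\sum_\ell\E_\ell Y_\ell,\qquad Y_\ell=\prod_{\ell'<\ell}(1-\E_{\ell'})Y,\qquad\|Y_\ell\|_2\leq C.
\]
Neither $w_0$ nor $\E_\ell Y_\ell$ depends on the $\ell$-th group. So (\ref{bias}) implies that $\|\E_\ell e^{i(p+p')}\|_2\geq T^{-A}/C$ for some $\ell$. We write $I=I^\ell$ and $J=J^\ell$.

We now use Weyl differencing, that is, the Cauchy--Schwarz inequality once in each of the blocks $I_1,\ldots,I_d$. The resulting alternating sum cancels every monomial which misses one of the blocks. In particular it cancels $p'$, and we get
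\[
|\E_\ell e^{i(p+p')}|^{2^d}\leq\E e^{i\tilde p_I(\xi^1,\ldots,\xi^d)}.
\]
Here the $\xi^j$ are independent copies of $W-W'$, with $W'$ an independent copy of $W$. The characteristic function of $\xi^j_n$ is $|\E e^{i\<v,W_n\>}|^2=1-|v|^2+O(|v|^3)$. Lemma \ref{Comp} applies with $\sigma=1$ and gives
\begin{equation}\label{s2}
\beta(\tilde p_I)\geq T^{-2^dA}/C.
\end{equation}

\textbf{Step 3: removing $L$.} The sets $I_j$ are disjoint. Hence $\tilde L_I=\sum_{k\leq r''}\alpha_k\alpha_k'$ with $r''\leq2^dr'$, where $\alpha_k$ and $\alpha_k'$ are forms in complementary non empty subsets of $y^1,\ldots,y^d$. We arrange that $\alpha_k$ does not involve $y^d$, that $|\alpha_k|\leq1$ and that $|\alpha_k'|\leq CT^3$. Outside an event of probability $O(T^{-\infty})$ we have $|\nabla_d\alpha_k'(\mathbf G)|\leq T^4$ for all $k$, and then
\[
|\nabla_d\tilde R_I(\mathbf G)|^2\leq(r''+1)\Big(|\nabla_d\tilde p_I(\mathbf G)|^2+T^8\sum_k\alpha_k(\mathbf G)^2\Big).
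\]
Integrating one variable and using Jensen's inequality gives $\E e^{-T^8\alpha_k(\mathbf G)^2/2}\geq(1+T^8)^{-1/2}$. By Lemma \ref{Cor} and (\ref{s2}),
\begin{equation}\label{s3}
\beta\big((r''+1)^{-1/2}\tilde R_I\big)\geq(1+T^8)^{-r''/2}\beta(\tilde p_I)-O(T^{-\infty})\geq T^{-A_1},
\end{equation}
where $A_1$ depends only on $A,r',N$.

\medskip
\textbf{Step 4: removing the random sets.} Define $s$ by $s(\kappa/2)^{d/2}|\tilde R|=T^\gamma$. The lower bound on $|R|$ gives $s\leq CT^{-\gamma}$. By monotonicity and (\ref{s3}), $\beta(2s\tilde R_I)\geq T^{-A_1}$. By (\ref{good}), $s|\tilde R_J-\tilde R_I|\leq CT^{-\gamma}$. So, outside an event of probability $O(T^{-\infty})$,
\[
|s\nabla_d\tilde R_J(\mathbf G)|^2\leq|2s\nabla_d\tilde R_I(\mathbf G)|^2+2.
\]
Thus $\sum_\ell\beta(s\tilde R_{J^\ell})\geq T^{-A_1}/C$ whenever (\ref{good}) holds. The $J^\ell$ have the same law and $\beta\geq0$. Averaging over the random sets, we get
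\[
\E e^{is\tilde R(\xi^1,\ldots,\xi^d)}\geq T^{-A_1}/C,\qquad\mbox{where now }\xi^j_n=1_{\{n\in J^0_j\}}G^j_n.
\]
These vectors are independent. Their characteristic function is $1-\kappa+\kappa e^{-|v|^2/2}$, which is at most $e^{-\kappa|v|^2/4}$ for $|v|\leq1$. Lemma \ref{Comp} with $\sigma^2=\kappa/2$ gives (\ref{claim}). $\square$

\subsection{Descent on the degree}

Let $F,f,t,\eps$ be as in Proposition \ref{Freq}. We put
\[
\eta=t\delta\leq T^{-\eps},\qquad\Lambda=8N+10,\qquad\gamma_d=\eps\Lambda^{-d-1}\quad(0\leq d\leq N).
\]
We fix a smooth even function $\chi$, non increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

We shall write $F$ as a function of two kinds of polynomials. Those of the first kind may be large and will be decomposed further. Those of the second kind have norm almost bounded, and the test function has already been smoothed in the corresponding variables. Precisely, a \emph{representation of level $d$} consists of the following objects, where $\gamma=\gamma_d$ and the numbers $m,m',m''$ are bounded by constants.

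\begin{itemize}
\item[(i)] Homogeneous multi-linear polynomials $q=(q_1,\ldots,q_m)$ of degrees between $1$ and $d$, with $|q_a|\leq T^{1+\gamma}$ and $\delta_*(q_a)\leq\eta T^\gamma$.
\item[(ii)] Polynomials $w=(w_1,\ldots,w_{m'})$ of the form $w_i(z)=R_i(z)+e_i(\hat z)$. Here $R_i$ and $e_i$ are multi-linear of degree at most $N$, with $|R_i|\leq T^\gamma$, $\delta_*(R_i)\leq\eta T^\gamma$ and $|e_i|\leq\eta T^\gamma$.
\item[(iii)] Polynomials $H,H_1,\ldots,H_{m''}$ in $(x,y)\in\R^m\times\R^{m'}$ such that $F=H(q,w)$ identically. They have degree at most $N$ when $x_a$ is given the weight $\deg q_a$ and $y_i$ the weight $1$.
\item[(iv)] A kernel $\phi\in C_c^\infty((-1,1)^{m'})$, with $\|\partial^\alpha\phi\|_\infty\leq C_\alpha$, such that the function
\begin{equation}\label{Psi}
\Psi(x,y)=\int f(H(x,y+u))\prod_{j\leq m''}\chi(H_j(x,y+u))\,\phi(u)\,du
\end{equation}
satisfies, for every multi-index $\alpha$ and for both $W=Z$ and $W=G$,
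\begin{equation}\label{Psi2}
\|\partial^\alpha\Psi\|_\infty\leq C_\alpha T^{\gamma|\alpha|},\qquad
|\E f(F(W))-\E\Psi(q(W),w(W))|\leq CT^{-1}.
\end{equation}
\end{itemize}

A representation of level $N$ is obtained by taking for $q_a$ the homogeneous components of $tF$, with $m'=m''=0$, $H(x)=t^{-1}\sum_ax_a$ and $\Psi=f\circ H$.

\begin{lemma}\label{Desc}
Let $1\le d\le N$. If there is a representation of level $d$, there is one of level $d-1$.
\end{lemma}

\textbf{Proof.} Put $\gamma=\gamma_d$ and note that $8\gamma\leq\eps$. Write $q=(q',q'')$ and $x=(x',x'')$, where $q'$ consists of the $k$ polynomials of degree exactly $d$. If $k=0$ there is nothing to prove. Let $\overline m$ be a constant bounding $m+m'$, and put $A=4\overline m+1$. Let $r$ be given by Proposition \ref{Inv} for the parameters $4\gamma$ and $A$, for both choices of $W$.

\medskip
\textbf{Step 1: a basis for the decomposable frequencies.} Let
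\[
\mathcal K=\{\lambda\in\R^k:\ |\lambda|\leq T^{2\gamma}\mbox{ and }\<\lambda,q'\>\mbox{ is }(r,4\gamma)\mbox{-decomposable}\}.
\]
Polynomials of norm at most one are decomposable, so $\mathcal K$ contains the ball of radius $T^{-2}$. Choose $\lambda^1,\ldots,\lambda^k\in\mathcal K$ whose determinant has modulus at least half of the supremum over all such choices. By Cramer's rule, each $\lambda\in\mathcal K$ is a combination of the $\lambda^i$ with coefficients in $[-2,2]$. Define $v_1,\ldots,v_k$ by $\<\lambda^i,v_j\>=T^{-\gamma}1_{\{i=j\}}$. Then
\begin{equation}\label{dual}
|\<\lambda,v_i\>|\leq2T^{-\gamma}\quad\mbox{for }\lambda\in\mathcal K,\qquad|v_i|\leq2T^2.
\end{equation}
We put $p_i=T^\gamma\<\lambda^i,q'\>$, so that $q'=\sum_ip_iv_i$.

\medskip
\textbf{Step 2: smoothing.} Fix an integer $M\geq A/\gamma$. Take $\phi_0\in C_c^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\ldots,M$. For $\xi\in\R^k$ define
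\[
\Psi^\sharp(\xi,x'',y)=\int\Psi\Big(\sum_i(\xi_i+u_i)v_i,x'',y\Big)\prod_i\phi_0(u_i)\,du.
\]
Derivatives in $\xi$ can be placed on $\phi_0$, so $\|\partial^\alpha\Psi^\sharp\|_\infty\leq C_\alpha T^{\gamma|\alpha|}$. We claim that, with all polynomials evaluated at $W$,
\begin{equation}\label{smooth}
\E\Psi^\sharp(p,q'',w)=\E\Psi(q,w)+O(T^{-1}).
\end{equation}

To see this, multiply $\Psi$ by $\prod_a\chi(x_a/T^3)\prod_i\chi(y_i/T^3)$. Since $|v_i|\leq2T^2$, both expectations change by $O(T^{-\infty})$. The truncated function has a Fourier representation $\int e^{i\<\zeta,(x,y)\>}\psi(\zeta)d\zeta$ in which, by (\ref{Psi2}),
\[
|\psi(\zeta)|\leq C_lT^{3\overline m}(1+T^{-\gamma}|\zeta|)^{-l}\quad\mbox{for every }l.
\]
In particular $\int|\psi|\leq CT^{4\overline m}$. Write $\zeta=(\lambda,\lambda'',\mu)$ according to $(x',x'',y)$. The difference of the two truncated expectations is
\[
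\int\psi(\zeta)\Big(\prod_{j}\int e^{iu\<\lambda,v_j\>}\phi_0(u)du-1\Big)\,
\E e^{i(\<\lambda,q'\>+\<\lambda'',q''\>+\<\mu,w\>)}\,d\zeta.
\]
The region $|\zeta|>T^{2\gamma}$ contributes $O(T^{-\infty})$. Let $|\zeta|\leq T^{2\gamma}$. If $\lambda\in\mathcal K$, the bracket is $O(T^{-M\gamma})=O(T^{-A})$ by (\ref{dual}). If $\lambda\notin\mathcal K$, the expectation has modulus less than $T^{-A}$ by Proposition \ref{Inv}. The proposition applies because $q''$ has degree less than $d$ and
\[
|\<\lambda,q'\>|\leq CT^{1+3\gamma}\leq T^2,\quad
\delta_*(\<\lambda,q'\>)\leq C\eta T^{3\gamma}\leq T^{-4\gamma},\quad
|\<\mu,w\>|\leq CT^{3\gamma}\leq T^{4\gamma}.
\]
Since $A=4\overline m+1$, this proves (\ref{smooth}).

\medskip
\textbf{Step 3: the new polynomials.} Since $\lambda^i\in\mathcal K$, we have $p_i=\sum_{j}a_{ij}*b_{ij}+R_i^\sharp$ with at most $r$ products and
\[
|R_i^\sharp|\leq CT^{(8N+9)\gamma},\qquad
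\sigma_{ij}:=|a_{ij}||b_{ij}|\leq CT^{1+8\gamma},\qquad
\delta_*(R_i^\sharp)+[a_{ij},b_{ij}]\leq C\eta T^{8\gamma}.
\]
By Lemma \ref{Prod}, the products with $\sigma_{ij}<1$ may be absorbed in $R_i^\sharp$ without affecting these bounds. For the others we put $\bar a_{ij}=|b_{ij}|a_{ij}$ and $\bar b_{ij}=|a_{ij}|b_{ij}$. Both have norm $\sigma_{ij}$, and $\delta_*(\bar a_{ij})+\delta_*(\bar b_{ij})=[a_{ij},b_{ij}]$. Lemma \ref{Prod} gives
\begin{equation}\label{subs}
p_i=\sum_j\Big(\frac{\bar a_{ij}\bar b_{ij}}{\sigma_{ij}}-a_{ij}\diamond b_{ij}\Big)+w_i^\sharp,
\qquad w_i^\sharp=R_i^\sharp-\sum_je_{ij},\qquad|e_{ij}|\leq C\eta T^{8\gamma}.
\end{equation}
The new family $q$ consists of $q''$, the $\bar a_{ij}$, the $\bar b_{ij}$, and the non constant homogeneous components of the $a_{ij}\diamond b_{ij}$. All of them have degree less than $d$. The new family $w$ consists of the old one and the $w_i^\sharp$. They satisfy (i) and (ii) with $\gamma_{d-1}=\Lambda\gamma$.

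\medskip
\textbf{Step 4: the new test function.} Let $x_{ij}$ and $\bar x_{ij}$ be the variables attached to $\bar a_{ij}$ and $\bar b_{ij}$, and let $y_i^\sharp$ be attached to $w_i^\sharp$. Formula (\ref{subs}) defines a substitution
\[
\xi_i=\sum_jx_{ij}\bar x_{ij}/\sigma_{ij}+(\mbox{an affine function of the other new }x\mbox{ variables})+y_i^\sharp,
\]
in which the linear coefficients of the affine function are $0$ or $-1$. This substitution has weighted degree at most $d$. Inserting it in $x'=\sum_i\xi_iv_i$ transforms $H$ and the $H_j$ into polynomials which satisfy (iii). The new test function is
\[
\Psi^\sharp(\xi,x'',y)\prod_{i,j}\chi\Big(\frac{x_{ij}}{\sigma_{ij}T^\gamma}\Big)\chi\Big(\frac{\bar x_{ij}}{\sigma_{ij}T^\gamma}\Big).
\]
A shift of $\xi_i$ is the same as a shift of $y_i^\sharp$, and the new cut-offs do not involve the $y$ variables. So this function has the form (\ref{Psi}), with kernel $\phi\otimes\phi_0^{\otimes k}$.

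On the support of the cut-offs, the first derivatives of $\xi$ are bounded by $2T^\gamma$ and the second derivatives by $1$. The derivatives of order $|\alpha|$ of the new test function are therefore bounded by $C_\alpha T^{2\gamma|\alpha|}$. Finally, when the new polynomials are evaluated at $W$, all the new cut-offs equal one outside an event of probability $O(T^{-\infty})$. Together with (\ref{smooth}), this gives (\ref{Psi2}). $\square$

\subsection{Proof of Proposition \ref{Freq}}

Applying Lemma \ref{Desc} $N$ times, we get a representation of level $0$. Put $\gamma=\gamma_0$. There are no $x$ variables left, and $F=H(w)$ with $H$ a polynomial of degree at most $N$ on $\R^{m'}$.

Let $\max_i|y_i|\leq3T^{2\gamma}$. We expand $H$ around $y$ and use $\|w_i(G)\|_\nu\leq C_\nu T^\gamma$. This gives
\[
1=\mathrm{Var}(F(G))^{1/2}\leq\|H(w(G))-H(y)\|_2\leq CT^{2N\gamma}\max_{1\leq|\alpha|\leq N}|\partial^\alpha H(y)|.
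\]
Fix a finite set $\mathcal V$ of unit vectors such that, for each $j\leq N$, the tensors $v^{\otimes j}$ with $v\in\mathcal V$ span the symmetric tensors of order $j$. Then at each such $y$ there is a pair $(j,v)$, with $1\leq j\leq N$ and $v\in\mathcal V$, for which
\begin{equation}\label{lowH}
|\partial_v^jH(y)|\geq a:=T^{-2N\gamma}/C.
\end{equation}

Now let $\max_i|y_i|\leq2T^{2\gamma}$ and $|\alpha|\leq3$. In (\ref{Psi}) we place the derivative $\partial^\alpha$ on $\phi$. We partition the cube $[-1,1]^{m'}$ according to the first pair $(j,v)$, in a fixed order, for which (\ref{lowH}) holds at $y+u$. The piece attached to $(j,v)$ meets each line parallel to $v$ in a bounded number of intervals. On such a line, the amplitude $\partial^\alpha\phi\prod_i\chi(H_i)$ and its total variation are bounded by a constant. This is because each $H_i$ has degree at most $N$, and so has at most $N$ intervals of monotonicity. Recall that $f=g'$, $\|g\|_\infty\leq K_0/t$ and $\|g'\|_\infty\leq K_1$. Lemma \ref{vdC} and Fubini's theorem give
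\[
|\partial^\alpha\Psi(y)|\leq C\max_{1\le j\leq N}(at)^{-1/j}\leq CT^{2N\gamma}t^{-1/N}.
\]
Thus $\Psi_1(y)=\Psi(y)\prod_i\chi(y_i/T^{2\gamma})$ satisfies $\|\Psi_1\|_{3,\infty}\leq CT^{2N\gamma}t^{-1/N}$.

Replacing $\Psi$ by $\Psi_1$ in (\ref{Psi2}) costs $O(T^{-\infty})$. Replacing each $w_i$ by $R_i$ then costs at most $C\|\Psi_1\|_{3,\infty}\eta T^\gamma$. By part B of Lemma \ref{Basic}, passing from $(R_i(Z))_i$ to $(R_i(G))_i$ costs at most $C\|\Psi_1\|_{3,\infty}\eta T^{3\gamma}$. Altogether,
\[
|\E f(F(Z))-\E f(F(G))|\leq C\big(T^{-1}+\eta\,T^{(2N+3)\gamma}t^{-1/N}\big)\leq C\delta^{1-\eps}t^{1-1/N},
\]
because $\eta=t\delta$ and $(2N+3)\gamma_0\leq\eps$. $\square$

\appendix

\section{A van der Corput lemma}\label{app:vdc}

The following is a standard variant of van der Corput's lemma; compare \cite{CCW,Ko18}.

\begin{lemma}\label{vdC}
Let $P$ be an algebraic or trigonometric polynomial of degree at most $D$ on a bounded interval $J$, of length at most $2\pi$ in the trigonometric case. Suppose that $|P^{(j)}|\geq a>0$ on $J$ for some $j\geq1$. Then for $g\in C_b^1(\R)$ and $\psi\in C^1(J)$,
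\[
\Big|\int_Jg'(P(x))\psi(x)\,dx\Big|\leq C_{D,j}\big(\|\psi\|_\infty+\|\psi'\|_{L^1(J)}\big)\,a^{-1/j}\|g\|_\infty^{1/j}\|g'\|_\infty^{1-1/j}.
\]
\end{lemma}

\textbf{Proof.} Assume that $\|\psi\|_\infty+\|\psi'\|_{L^1}\leq1$ and that $g$ is not constant. For $u>0$, the set $\{|P'|\geq u\}$ is a union of boundedly many intervals on which $1/P'$ is monotone. We write the integrand as $(g\circ P)'\psi/P'$ and integrate by parts on each of them. This set thus contributes at most $C\|g\|_\infty/u$. For $j=1$ we take $u=a$.

For $j\geq2$, the classical sublevel set estimate \cite{CCW} shows that $\{|P'|<u\}$ has measure at most $C(u/a)^{1/(j-1)}$. So it contributes at most $C\|g'\|_\infty(u/a)^{1/(j-1)}$. We take $u=a^{1/j}(\|g\|_\infty/\|g'\|_\infty)^{1-1/j}$. $\square$

\section{Products of multi-linear polynomials}\label{app:prod}

\begin{lemma}\label{Prod}
Let $a\in\HH_i$ and $b\in\HH_{d-i}$, with $1\leq i<d\leq N$. Then
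\[
a(z)b(z)=(a*b)(z)+(a\diamond b)(z)+e(\hat z),
\]
where $a\diamond b$ is multi-linear of degree at most $d-2$ and $e$ is multi-linear in $\hat z$ of degree at most $d$. Moreover
\[
|a*b|+|a\diamond b|\leq C|a||b|,\qquad\delta_*(a*b)+\delta_*(a\diamond b)+|e|\leq C[a,b].
\]
\end{lemma}

\textbf{Proof.} Expand the product. For each index $n$ common to the two factors, write $z_n\otimes z_n=\mathrm{Id}+(z_n\otimes z_n-\mathrm{Id})$. The resulting terms are indexed by disjoint sets $U_0,U_1,V,V'$. The first factor uses $U_0\cup U_1\cup V$ and the second uses $U_0\cup U_1\cup V'$. The summand $\mathrm{Id}$ is chosen on $U_0$ and the other summand on $U_1$. The terms with $U_0=U_1=\emptyset$ form $a*b$. Those with $U_0\neq\emptyset$ and $U_1=\emptyset$ define $a\diamond b$. Those with $U_1\neq\emptyset$ define $e$.

Put $\alpha(S)^2=\sum_{S'\supset S}|a_{S'}|^2$, and define $\alpha'(S)$ in the same way from $b$. For fixed $(U_1,V,V')$, the Cauchy--Schwarz inequality bounds the norm of the coefficient, summed over $U_0$, by $\alpha(U_1\cup V)\,\alpha'(U_1\cup V')$. A monomial determines $U_1$ and $V\cup V'$, so it comes from at most $2^d$ triples. We also have
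\[
\sum_S\alpha(S)^2\leq2^d|a|^2,\qquad\sum_{S\ni n}\alpha(S)^2\leq2^d|\Pi_na|^2,
\]
and likewise for $\alpha'$. Summing over the triples with $U_1=\emptyset$ gives the bounds on $a*b$ and $a\diamond b$. If $U_1\neq\emptyset$, the sets $U_1\cup V$ and $U_1\cup V'$ have an index in common. Therefore
\[
|e|^2\leq C\sum_n|\Pi_na|^2|\Pi_nb|^2\leq C\delta_*^2(a)|b|^2.\qquad\square
\]

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small

\bibitem{BC} Bally V., Caramellino L.: Total variation distance between stochastic polynomials and invariance principles. \emph{Ann. Probab.} \textbf{47}, 3762--3811 (2019). Numbering refers to the arXiv version of May 2017.

\bibitem{CCW} Carbery A., Christ M., Wright J.: Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} \textbf{12}, 981--1015 (1999).

\bibitem{CW} Carbery A., Wright J.: Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} \textbf{8}, 233--248 (2001).

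\bibitem{DS} De A., Servedio R.: Efficient deterministic approximate counting for low-degree polynomial threshold functions. \emph{Proceedings of STOC} (2014).

\bibitem{Gi} Ginibre J.: General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} \textbf{16}, 310--328 (1970).

\bibitem{GT} G\"otze F., Tikhomirov A.N.: Asymptotic distribution of quadratic forms. \emph{Ann. Probab.} \textbf{27}, 1072--1098 (1999).

\bibitem{GrT} Green B., Tao T.: The distribution of polynomials over finite fields, with applications to the Gowers norms. \emph{Contrib. Discrete Math.} \textbf{4}, 1--36 (2009).

\bibitem{HMP} Herry R., Malicet D., Poly G.: Limit distributions for polynomials with independent and identically distributed entries. Preprint (2024).

\bibitem{Jo} Jones C.: Regularity lemma for Gaussian polynomials. arXiv:2610.16180 (2026).

\bibitem{Ka} Kane D.M.: A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions. \emph{Ann. Probab.} \textbf{45}, 1612--1679 (2017). arXiv:1204.0543.

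\bibitem{Ko18} Kosov E.D.: Fractional smoothness of images of logarithmically concave measures under polynomials. \emph{J. Math. Anal. Appl.} \textbf{462}, 390--406 (2018).

\bibitem{Ko25} Kosov E.D.: Oscillatory integrals with polynomial phase and regularity of distributions. arXiv:2511.02679 (2025).

\bibitem{KZ} Kosov E.D., Zhukova A.K.: Improved bounds for the total variation distance between stochastic polynomials. \emph{Stochastic Process. Appl.} (2024). arXiv:2308.02007.

\bibitem{KZ26a} Kosov E.D., Zhukova A.K.: Estimates of the total variation distance between laws of Sobolev mappings on Gaussian spaces. arXiv:2607.25645 (2026).

\bibitem{KZ26b} Kosov E.D., Zhukova A.K.: Nondegeneracy and regularity of polynomial pushforwards. arXiv:2608.01516 (2026).

\bibitem{Lo} Lovett S.: The analytic rank of tensors and its applications. \emph{Discrete Anal.}, Paper No. 7 (2019).

\bibitem{McD} McDiarmid C.: On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press (1989).

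\bibitem{MOO} Mossel E., O'Donnell R., Oleszkiewicz K.: Noise stability of functions with low influences: invariance and optimality. \emph{Ann. Math.} \textbf{171}, 295--341 (2010).

\bibitem{NP} Nourdin I., Poly G.: An invariance principle under the total variation distance. \emph{Stochastic Process. Appl.} \textbf{125}, 2190--2205 (2015).

\bibitem{Nu} Nummelin E.: A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. verw. Gebiete} \textbf{43}, 309--318 (1978).

\bibitem{OD} O'Donnell R.: \emph{Analysis of Boolean Functions}. Cambridge University Press (2014).

\end{thebibliography}
\end{document}
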